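\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\by}{\overline{y}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Fault-Tolerant Facility Location:\\ a short proof of the $1.7245$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Byrka, Srinivasan \& Swamy that
metric Fault-Tolerant Facility Location has a $1.7245$-approximation algorithm. The
requirements are arbitrary and the guarantee is relative to the standard LP-relaxation,
as in the original, and the algorithm is now deterministic.

The rounding repeats one step: it picks a minimal set of fractional facilities of total
opening at least one near a client, and opens one of them. No clusters are stored.
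The cost is controlled by an explicit potential, which is compared with the LP one radius
at a time. The laminar family, the comparison of dependent with independent rounding, and
the splitting and selection of facilities are not needed.
\end{abstract}

\section{Introduction}

An instance of the metric Fault-Tolerant Facility Location (FTFL) problem consists of
facilities $\F$ and clients $\C$ lying in a metric space. Facility $i$ has an opening
cost $f_i\ge 0$, client $j$ has an integer requirement $1\le r_j\le|\F|$, and $c_{ij}$ is
the distance between them. We must open some facilities and connect every client $j$ to
$r_j$ distinct open ones, minimizing the opening costs plus the lengths of all
connections. All input numbers are rational.

Jain \& Vazirani~\cite{JV} posed the problem and obtained a logarithmic ratio. Constant
ratios followed: $2.408$ by Guha et al.~\cite{GMM}, $2.076$ by Swamy \&
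Shmoys~\cite{SS}, and $1.7245$ by Byrka, Srinivasan \& Swamy~\cite{BSS}. The last is the
best ratio we know of. When all $r_j=1$ we have Uncapacitated Facility Location (UFL), for
which the hardness threshold $\approx1.463$ of Guha \& Khuller~\cite{GK} has recently been
reached~\cite{OAI,HMM}. Also for unit requirements, Dabas et al.~\cite{DKM} give a direct
proof and a derandomization of the bound $1.725$. They use disjoint clusters and split
facilities into copies; in FTFL, two copies of a facility cannot both serve one client.

In this paper we reprove the theorem of~\cite{BSS} for arbitrary requirements. The original
proof scales the LP solution, sets aside special facilities and special clients, and
builds a laminar family of clusters to guide the dependent rounding of~\cite{Sri}. It then
shows that dependent rounding is at least as good as independent rounding for concave
functions of a count, and selects for each client a random subset of the open facilities
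whose cost can be estimated. Three changes let us avoid everything here except the scaling.
\begin{enumerate}
\item We round each set as soon as it is chosen, and choose the next set from the
\emph{current} vector. An iteration then only has to open one facility, and a single
inequality per client replaces the hierarchy of clusters (Lemma~\ref{lem:round}).
\item We apply pipage rounding directly to a sum of products. The properties needed of
these products are elementary, and no probability is involved (Lemma~\ref{lem:product}).
\item We let the residual requirement of a client depend on the radius. Facilities that
become fully open in the scaling then need no separate cases, and the ratio comes from
the monotonicity of $u+e^{-u}$ (Lemma~\ref{lem:scaled}).
\end{enumerate}

Several ingredients are borrowed. From~\cite{BSS}, which builds on~\cite{LV,CS,BA}, we keep
the scaling factor, the processing of clients by increasing radius, and the guarantee of
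$r_j$ open facilities within three times that radius. The use of inclusion-wise minimal
sets is also theirs, and our invariant is a simplified form of the one
in~\cite[Section~3.4]{BSS}. Our product occurs in their Appendix~B as an intermediate
estimate for independent rounding. Pipage rounding is due to Ageev \&
Sviridenko~\cite{AS}; it was applied to UFL by Sviridenko~\cite{Svi} and to FTFL
in~\cite{SS}. Writing a connection cost as a sum or integral over radii is standard,
see~\cite{KT,HHLLS,DKM}. Apart from polynomial-time linear programming, everything we use
is proved below.

\section{Pipage rounding}
\label{sec:pipage}

For a vector $z\in[0,1]^\F$ and a set $A\subseteq\F$, write $z(A)=\sum_{i\in A}z_i$.
An entry is \emph{fractional} if it lies in $(0,1)$. Let $e_i$ be the $i$th unit vector,
and let $s^+=\max\{s,0\}$. We consider functions $\Phi:[0,1]^\F\to\mathbb{R}$ with two
properties:
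\begin{description}
\item[(P1)] $\Phi$ is affine in each single coordinate;
\item[(P2)] $\Phi$ is concave along every direction $e_a-e_b$ with $a\ne b$.
\end{description}
Linear functions have both properties, and nonnegative combinations preserve them.

\begin{lemma}[pipage rounding~\cite{AS}]
\label{lem:pipage}
Let $\Phi$ satisfy (P1) and (P2), and let $z\in[0,1]^\F$. Either of the following can be
done without increasing $\Phi(z)$.
\begin{enumerate}
\item[(a)] Given $X\subseteq\F$, change only fractional entries in $X$, keeping $z(X)$
fixed, so that at most one entry in $X$ stays fractional.
\item[(b)] Round a given fractional entry to $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take two fractional entries $a,b\in X$. The line through $z$ in direction
$e_a-e_b$ meets the cube in a segment. By (P2), at one of its endpoints $\Phi$ is at most
$\Phi(z)$. Move there. This preserves $z(X)$ and makes $z_a$ or $z_b$ integral, so at most
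$|X|$ such moves are needed. Part (b) is immediate from (P1). \qed
\end{proof}

For $A\subseteq\F$ and an integer $k\ge1$, define
\[
 g_{A,k}(z)=k\prod_{i\in A}\Bigl(1-\frac{z_i}{k}\Bigr),
 \qquad\text{and let}\qquad g_{A,0}(z)=0 .
\]
This function will stand in for the number of facilities that $A$ lacks when $k$ are wanted.

\begin{lemma}
\label{lem:product}
The function $g_{A,k}$ satisfies (P1) and (P2). For all $z\in[0,1]^\F$ we have
$g_{A,k}(z)\ge(k-z(A))^+$ and, if $k\ge1$, also $g_{A,k}(z)\le k\,e^{-z(A)/k}$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$ all factors lie in $[0,1]$, and (P1) is clear. As a
function of $\tau$, the value $g_{A,k}(z+\tau(e_a-e_b))$ is affine unless $a,b\in A$. In
that case it is a nonnegative multiple of $(k-z_a-\tau)(k-z_b+\tau)$, which is concave.
The two bounds follow from
$1-\sum_i s_i\le\prod_i(1-s_i)\le e^{-\sum_i s_i}$, valid for $s_i\in[0,1]$. \qed
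\end{proof}

\section{Algorithm}

\subsection{LP-relaxation}

The standard relaxation of FTFL is
\begin{equation}
\label{eq:lp}
\begin{aligned}
 \text{minimize}\quad & \textstyle\sum_i f_iy_i+\sum_j\sum_i c_{ij}x_{ij}\\
 \text{subject to}\quad & \textstyle\sum_i x_{ij}\ge r_j && \forall j\in\C,\\
 & 0\le x_{ij}\le y_i\le1 && \forall i\in\F,\ \forall j\in\C .
\end{aligned}
\end{equation}
Let $(x^*,y^*)$ be an optimal solution and $\LP$ its value. We first eliminate the
connection variables. Let $B_j(t)=\{i\in\F: c_{ij}\le t\}$, and for $z\in[0,1]^\F$ put
\[
 \cost(z)=\sum_i f_iz_i+\sum_j\int_0^\infty\bigl(r_j-z(B_j(t))\bigr)^+\,dt .
\]

\begin{lemma}
\label{lem:cost}
We have $\cost(y^*)\le\LP$. If $z\in\{0,1\}^\F$ has at least $\max_j r_j$ ones, then
opening $\{i:z_i=1\}$ and connecting each client $j$ to its $r_j$ nearest open facilities
costs exactly $\cost(z)$.
\end{lemma}

\begin{proof}
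For any $x$ we have
$\sum_i c_{ij}x_{ij}=\int_0^\infty\sum_{i\notin B_j(t)}x_{ij}\,dt$.
For $x^*$, the constraints make the integrand at least $(r_j-y^*(B_j(t)))^+$. For the
assignment to nearest open facilities, the integrand equals $(r_j-z(B_j(t)))^+$. \qed
\end{proof}

\subsection{Scaling}
\label{sec:scaling}

Fix $\gamma=1.7245$. Since $1/e<0.3679$ and $e^{-\gamma}<0.1783$, we have
\begin{equation}
\label{eq:gamma}
 \gamma\ \ge\ 1+1/e+2e^{-\gamma}.
\end{equation}
Set $\by_i=\min\{1,\gamma y^*_i\}$ and $O=\{i:\by_i=1\}$. For each client $j$ define
\[
 R_j=\min\{t\ge0:\ \by(B_j(t))\ge r_j\},\qquad
 \rho_j(t)=\bigl(r_j-|B_j(t)\cap O|\bigr)^+ .
\]
The radius $R_j$ exists because $\by(\F)\ge y^*(\F)\ge r_j$. We call $C_j=B_j(R_j)$ the
set of \emph{close facilities} of $j$. The \emph{residual requirement} $\rho_j(t)$ is what
$j$ still needs after using the facilities of $O$ within distance $t$. It is an integer,
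and it is nonincreasing in $t$. These objects stay fixed during the rounding.

The rounding is guided by the potential
\[
 \Phi(z)=\sum_i f_iz_i+\sum_j\int_0^{3R_j} g_{B_j(t)\setminus O,\;\rho_j(t)}(z)\,dt .
\]
Each integrand is a step function of $t$ with at most $|\F|+1$ pieces. So $\Phi$ is a
linear function plus a nonnegative combination of polynomially many functions $g_{A,k}$.
It can be evaluated in polynomial time, and by Lemma~\ref{lem:product} it satisfies (P1)
and (P2).

\subsection{Opening of facilities}
\label{sec:rounding}

Start with $z=\by$. Call facility $i$ \emph{open} if currently $z_i=1$, and
\emph{fractional} if $0<z_i<1$. Call client $j$ \emph{covered} if $B_j(3R_j)$ contains at
least $r_j$ open facilities. While some client is uncovered, do the following.
\begin{enumerate}
\item Take an uncovered client $j$ with the smallest $R_j$.
\item Take an inclusion-wise minimal set $X\subseteq C_j$ of fractional facilities
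such that $z(X)\ge1$.
\item Apply Lemma~\ref{lem:pipage}(a) to $X$.
\end{enumerate}
Once all clients are covered, round the remaining fractional entries one by one using
Lemma~\ref{lem:pipage}(b). Let $\tilde y\in\{0,1\}^\F$ be the result.

\begin{lemma}
\label{lem:round}
The set $X$ always exists, and the loop ends after at most $|\F|$ iterations. In
$\tilde y$ all clients are covered and all of $O$ is open, and
$\Phi(\tilde y)\le\Phi(\by)$.
\end{lemma}

\begin{proof}
Integral entries never change, so open facilities stay open and covered clients stay
covered. The potential never increases. After step 3 we have $z(X)\ge1$ with at most one
fractional entry in $X$, so every iteration opens a new facility in $X$. It remains to
show that $X$ exists. We claim that every uncovered client $k$ satisfies
\begin{equation}
\label{eq:inv}
 \bigl|\{i\in B_k(3R_k):\ i\text{ is open}\}\bigr|
 \ +\sum_{i\in C_k\text{ fractional}}z_i\ \ \ge\ r_k .
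\end{equation}
This suffices: for the uncovered client $j$ the first term is at most $r_j-1$, so the
second is at least $1$.

Initially the left side of \eqref{eq:inv} is at least $\by(C_k)\ge r_k$. Consider an
iteration that chooses $j$ and $X$ while $k$ is uncovered, so that $R_j\le R_k$. Only the
contribution of $X$ to the left side can change, and before the iteration it equals
$z(X\cap C_k)$.
\begin{itemize}
\item If $X\cap C_k=\emptyset$, the contribution is $0$ and cannot drop.
\item If $X\subseteq C_k$, the contribution is $z(X)$ both before and after.
\item Otherwise $X\cap C_k$ is a nonempty proper subset of $X$. By minimality, the
contribution is less than $1$ before the iteration. Pick $h\in X\cap C_k$. Any facility
$i\in X$ satisfies
\[
 c_{ik}\le c_{ij}+c_{hj}+c_{hk}\le 2R_j+R_k\le3R_k .
\]
One of these facilities gets opened, so afterwards the contribution is at least $1$.
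\end{itemize}
Hence \eqref{eq:inv} is preserved. \qed
\end{proof}

\section{Analysis}

We know that $\Phi(\tilde y)\le\Phi(\by)$. We now compare each side with the
corresponding cost.

\subsection{The rounded vector}

\begin{lemma}
\label{lem:rounded}
$\cost(\tilde y)\le\Phi(\tilde y)$.
\end{lemma}

\begin{proof}
Fix a client $j$. It is covered, so $(r_j-\tilde y(B_j(t)))^+=0$ for $t\ge3R_j$. For
$t<3R_j$, since all of $O$ is open, Lemma~\ref{lem:product} gives
\[
 \bigl(r_j-\tilde y(B_j(t))\bigr)^+
 =\bigl(\rho_j(t)-\tilde y(B_j(t)\setminus O)\bigr)^+
 \le g_{B_j(t)\setminus O,\;\rho_j(t)}(\tilde y).
\]
Integrate over $t$, sum over $j$, and add the opening costs. \qed
\end{proof}

\subsection{The scaled vector}

The idea is that radii below $R_j$ leave a surplus, and this surplus pays for the
twice longer range from $R_j$ to $3R_j$.

\begin{lemma}
\label{lem:scaled}
$\Phi(\by)\le\gamma\cdot\cost(y^*)$.
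\end{lemma}

\begin{proof}
The opening costs satisfy $\sum_if_i\by_i\le\gamma\sum_if_iy^*_i$. Fix a client and drop
its index. Put
\[
 G(t)=g_{B(t)\setminus O,\;\rho(t)}(\by),\qquad L(t)=\bigl(r-y^*(B(t))\bigr)^+ .
\]
As $L\ge0$, it is enough to prove $\int_0^{3R}(G(t)-\gamma L(t))\,dt\le0$.

Suppose $\rho(t)\ge1$, and let $u=\by(B(t)\setminus O)/\rho(t)$.
Lemma~\ref{lem:product} gives $G(t)\le\rho(t)e^{-u}$. Since $y^*_i\le1$ on $O$ and
$y^*_i=\by_i/\gamma$ outside $O$,
\[
 r-y^*(B(t))\ \ge\ r-|B(t)\cap O|-\by(B(t)\setminus O)/\gamma\ =\ \rho(t)\,(1-u/\gamma).
\]
Therefore
\[
 G(t)-\gamma L(t)\le\rho(t)\,\varphi(u),
 \qquad\text{where}\quad \varphi(u)=e^{-u}-(\gamma-u)^+ .
\]
On $[0,\gamma]$ the function $\varphi(u)=u+e^{-u}-\gamma$ increases, and beyond $\gamma$
it decreases. Using \eqref{eq:gamma}, we get
\[
 \varphi(u)\le e^{-\gamma}\ \text{ for all }u\ge0,\qquad
 \varphi(u)\le1+1/e-\gamma\le-2e^{-\gamma}\ \text{ for }0\le u\le1 .
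\]
If $t<R$, then $|B(t)\cap O|+\by(B(t)\setminus O)=\by(B(t))<r$, so $\rho(t)\ge1$ and
$u<1$. If $\rho(t)=0$, then $G(t)-\gamma L(t)\le0$, because $G(t)=0$. As $\rho$ is
nonincreasing, we conclude that
\[
 G(t)-\gamma L(t)\ \le\
 \begin{cases}
 -2e^{-\gamma}\rho(t)\ \le\ -2e^{-\gamma}\rho(R) & \text{for } t<R,\\[2pt]
 \phantom{-2}e^{-\gamma}\rho(t)\ \le\ \phantom{-2}e^{-\gamma}\rho(R) & \text{for } t\ge R .
 \end{cases}
\]
The integral over $[0,3R]$ is thus at most
$-2e^{-\gamma}\rho(R)\cdot R+e^{-\gamma}\rho(R)\cdot2R=0$. \qed
\end{proof}

\subsection{Calculation}

The complete algorithm ALG is as follows:
\begin{enumerate}
\item compute an optimal solution $(x^*,y^*)$ of \eqref{eq:lp};
\item compute $\by$, the radii and the potential (Section~\ref{sec:scaling});
\item round $\by$ to $\tilde y$ (Section~\ref{sec:rounding});
\item open $\{i:\tilde y_i=1\}$ and give each client $j$ its $r_j$ nearest open facilities.
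\end{enumerate}

\begin{theorem}
ALG is a deterministic polynomial-time algorithm for metric FTFL. It returns a feasible
solution of cost at most $1.7245\cdot\LP$, and hence at most $1.7245$ times the optimum.
\end{theorem}

\begin{proof}
All clients are covered in $\tilde y$, so the last step gives a feasible solution. By
Lemma~\ref{lem:cost} its cost is $\cost(\tilde y)$. Lemmas~\ref{lem:rounded},
\ref{lem:round}, \ref{lem:scaled} and~\ref{lem:cost}, in this order, give
\[
 \cost(\tilde y)\ \le\ \Phi(\tilde y)\ \le\ \Phi(\by)\ \le\ \gamma\cdot\cost(y^*)
 \ \le\ \gamma\cdot\LP .
\]
A minimal set $X$ is found by discarding fractional facilities of $C_j$ as long as the sum
stays at least $1$. Each move in Lemma~\ref{lem:pipage} evaluates $\Phi$ twice and makes
another entry integral, so there are at most $|\F|$ moves in total. All entries of $z$
remain integer multiples of $1/D$, where $D$ is the least common denominator of the
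entries of $\by$. Thus the running time is polynomial. \qed
\end{proof}

\noindent\textbf{Concluding remarks.}
The proof works for every rational $\gamma$ satisfying \eqref{eq:gamma}. The equality
case of \eqref{eq:gamma} is the equation that defines the constant $\gamma_0$
of~\cite{BSS}.

The separate bounds of~\cite{BSS} on expected opening and connection costs can also be
recovered. In each move of Lemma~\ref{lem:pipage}, choose between the two endpoints at
random so that the mean of $z$ is preserved. The invariant \eqref{eq:inv} holds whichever
endpoint is chosen, and by concavity no $g_{A,k}$ increases in expectation. Facility $i$
then opens with probability $\by_i\le\gamma y^*_i$. The proofs of
Lemmas~\ref{lem:cost}, \ref{lem:rounded} and~\ref{lem:scaled} treat each client
separately, so client $j$ pays at most $\gamma\sum_ic_{ij}x^*_{ij}$ in expectation.

\end{document}
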